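\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\begin{document}

\title{\bf\Large An Elementary Proof of the Clustered Variants of Haj\'os' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Wood proved that, for $s\geq2$, graphs with no $K_{s+1}$-subdivision are $(4s-5)$-colorable with monochromatic components of bounded size. Their proof rests on the Graph Minor Structure Theorem, a structure theorem for subdivisions, and two long companion papers. We give a short proof that uses none of these. It needs only $s+1$ colors, which is one more than the lower bound. The same argument proves the other four theorems of their paper, concerning graphs that have bounded treewidth or exclude a minor, a subdivision or a complete bipartite subgraph.
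\end{abstract}

\section{Introduction}

Haj\'os' conjecture asserts that a graph with no $K_{s+1}$-subdivision has a proper $s$-coloring. It holds for $s\leq3$ \cite{Dirac} and fails for $s\geq6$ \cite{Catlin}. In fact, the largest chromatic number of such a graph has order $s^2/\log s$. The lower bound is due to Erd\H{o}s and Fajtlowicz \cite{EF}, and the upper bound is a recent result of Liu and Luo \cite{LL}.

Far fewer colors are needed if the coloring may be improper. A \emph{monochromatic component} of a vertex-coloring is a component of the subgraph induced by one color class. The coloring has \emph{clustering} $\eta$ if no such component has more than $\eta$ vertices; see \cite{Wood} for a survey. Liu and Wood \cite{LW} showed that $\max\{4s-5,1\}$ colors give bounded clustering for graphs with no $K_{s+1}$-subdivision. This paper gives a simpler proof of that result, and of the four theorems that accompany it.

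An \emph{almost $(\leq1)$-subdivision} of a graph is a subdivision in which all edges, except possibly one, receive at most one new vertex. The first two results are Theorems~1 and~2 of \cite{LW}.

\begin{theorem}\label{tw}
Given $s,w\in\NN$, there is $\eta\in\NN$ such that every graph of treewidth at most $w$ with no almost $(\leq1)$-subdivision of $K_{s+1}$ is $s$-choosable with clustering $\eta$.
\end{theorem}

\begin{theorem}\label{minor}
Given $s\in\NN$ and a graph $H$, there is $\eta\in\NN$ such that every graph with no $H$-minor and no almost $(\leq1)$-subdivision of $K_{s+1}$ is $(s+1)$-colorable with clustering $\eta$.
\end{theorem}

For an arbitrary excluded subdivision, we lower the coefficient of the maximum degree from $3$ to $1$.

\begin{theorem}\label{general}
Given $s,t,d\in\NN$ and a graph $H$ of maximum degree $d$, there is $\eta\in\NN$ such that every graph with no $K_{s,t}$ subgraph and no $H$-subdivision is $(s+d+1)$-colorable with clustering $\eta$.
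\end{theorem}

After a check of the cases $d\leq2$, this gives Theorems~4 and~5 of \cite{LW}.

\begin{corollary}\label{cor}
Given $s,t,d\in\NN$ and a graph $H$ of maximum degree $d$, there is $\eta\in\NN$ such that every graph with no $H$-subdivision has a coloring with clustering $\eta$ that uses
\begin{enumerate}
\item at most $\max\{s+3d-5,2\}$ colors, if it has no almost $(\leq1)$-subdivision of $K_{s+1}$;
\item at most $\max\{s+3d-4,2\}$ colors, if it has no $K_{s,t}$ subgraph.
\end{enumerate}
\end{corollary}

The last result is the main one.

\begin{theorem}\label{main}
Given $s\in\NN$, there is $\eta\in\NN$ such that every graph with no $K_{s+1}$-subdivision is $(s+1)$-colorable with clustering $\eta$.
\end{theorem}

This implies Theorem~6 of \cite{LW}, because $s+1\leq4s-5$ for $s\geq2$ and the graph is edgeless for $s=1$. We know of no earlier improvement of the bound $4s-5$. At least $s$ colors are necessary \cite{Wood}. For graphs with no $K_{s+1}$-\emph{minor}, Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} showed that $s$ colors suffice.

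The proof in \cite{LW} carries a precolored set through an induction on tangles. It calls on the structure theorem of Liu and Thomas \cite{LT} and on the papers \cite{LW1,LW2}, which in turn use the Graph Minor Structure Theorem. The only outside results used for Theorem~\ref{main} here are Menger's theorem, Mader's theorem that minor-free graphs are sparse, and a linkage lemma of Robertson and Seymour. Take a minimal nonempty set $B$ of vertices with at most $s-1$ neighbors. Color $G-B$ by induction, and extend the coloring in three steps.
\begin{enumerate}
\item The graph $G[B]$ has no large complete minor.
\item Apart from the edges of a bounded degree subgraph $F$ of $G[B]$, the vertices of $B$ can be ordered so that each has at most $s-2$ previously colored neighbors. There are boundedly many exceptions.
\item Two colors can be forbidden at each vertex in advance, so that \emph{every} coloring of $F$ avoiding the forbidden colors has bounded clustering.
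\end{enumerate}
A greedy coloring with $(s-2)+2+1$ colors then succeeds.

Each step has predecessors. Removing a set whose vertices have few outside neighbors is the island method \cite{EO,DN}. Step~1 follows Grohe and Marx \cite{GM} and Liu and Thomas \cite{LT} in treating separately the vertices that are highly connected to a complete minor. Its uncrossing argument is of the kind used for important separators \cite{Marx}, and related statements appear in \cite{CLS,LL}. Step~2 is the light edge argument of \cite{EKKOS,OOW}. Setting aside a few back-edges at each vertex is also the idea behind quasi-tree-partitions \cite{LWq}.

Step~3 is not new as a statement. For three colors it is a theorem of Liu and Oum \cite{LO}. In general it follows, by the Kolmogorov--Ostrand covering trick \cite{Ostrand}, from the fact that minor-free graphs have asymptotic dimension at most~2 \cite{Bonamy}; see also \cite{HIMW}. Both \cite{LO} and \cite{Bonamy} use the Graph Minor Structure Theorem, so we give a direct proof. It applies the ideas of the union theorem of Bell and Dranishnikov \cite{BD} and the partition theorem of Dranishnikov \cite{Dra} to a decomposition that goes back to Andreae \cite{Andreae}. That decomposition was used for clustered coloring in \cite{vdHW}, and as a substitute for the structure theorem in \cite{Dvorak}.

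Section~\ref{prelim} fixes notation and states the quoted results. Section~\ref{minors} carries out Steps~2 and~3. Section~\ref{subdiv} carries out Step~1 and proves Theorem~\ref{general}. Section~\ref{almost} deduces the other results.

\section{Preliminaries}\label{prelim}

Write $\NN:=\{1,2,\dots\}$ and $[n]:=\{1,\dots,n\}$. Graphs are finite and simple. This loses nothing, since loops and parallel edges do not affect clustering, and a non-simple excluded graph $H$ can be subdivided without changing its maximum degree.

For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]:=A\cup N(A)$. The \emph{order} of $A$ is $|N(A)|$. Since $|N(A)|=|N[A]|-|A|$, order is submodular:
\begin{equation}\label{submod}
|N(A\cap A')|+|N(A\cup A')|\leq|N(A)|+|N(A')|.
\end{equation}
A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph.

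\subsection{Fans, Minors and Linkages}

For $x\in C\subseteq V(G)$, an \emph{$r$-fan from $x$ through $C$} is a set of $r$ paths from $x$ to $N(C)$ that have their internal vertices in $C$ and pairwise share only $x$. We use Menger's theorem in the following form.

\begin{lemma}[Menger]\label{menger}
If every subset of $C$ containing $x$ has order at least $r$, then there is an $r$-fan from $x$ through $C$.
\end{lemma}

\begin{lemma}[Mader \cite{Mader}]\label{mader}
For each $h\in\NN$ there is $\delta\in\NN$ such that graphs with no $K_h$-minor are $\delta$-degenerate. Hence such a graph on $n$ vertices has at most $\delta n$ edges and at most $2^\delta n$ nonempty cliques.
\end{lemma}

A $K_h$-minor is given by $h$ disjoint connected sets, its \emph{branch sets}, every two of which are joined by an edge. A set $T$ is \emph{linked} in $G$ if any disjoint pairs of vertices of $T$ can be joined by vertex-disjoint paths in $G$.

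\begin{lemma}[Robertson and Seymour {\cite[(5.4)]{RS}}]\label{rs}
Let $T\subseteq V(G)$, and fix a $K_h$-minor of $G$ with $h\geq2|T|$. If $T$ is not linked in $G$, then there are a set $S$ with $|S|<|T|$ and a branch set $D$ disjoint from $S$ such that $G-S$ has no path from $T$ to $D$.
\end{lemma}

The next lemma is needed only for Theorem~\ref{tw}.

\begin{lemma}[Ding and Oporowski \cite{DO}]\label{do}
For all $w,\Delta\in\NN$ there is $p\in\NN$ with the following property. If $G$ has treewidth at most $w$ and maximum degree at most $\Delta$, then $V(G)$ has a partition into parts of size at most $p$, indexed by the nodes of a tree, such that the ends of each edge lie in equal or adjacent parts.
\end{lemma}

\subsection{List Coloring}

A \emph{list-assignment} $L$ gives each vertex $v$ a set $L(v)$ of colors, and an \emph{$L$-coloring} chooses the color of each $v$ from $L(v)$. A graph is \emph{$k$-choosable with clustering $\eta$} if it has an $L$-coloring with clustering $\eta$ whenever all lists have size $k$.

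For a color $c$, a \emph{$c$-path} is a path in, and a \emph{$c$-component} is a component of, the subgraph induced by $\{v:c\in L(v)\}$. Call $L$ \emph{$\eta$-safe} if, for every $c$, each $c$-component has at most $\eta$ vertices.

\section{Excluding a Minor}\label{minors}

\subsection{Bounded Degree}

A \emph{layering} of a graph is an integer-valued function on its vertices that changes by at most $1$ along each edge. Its \emph{layers} are the preimages of single integers. A \emph{$(w,p)$-decomposition} of $G$ consists of a partition $V_1,\dots,V_n$ of $V(G)$ into possibly empty parts, a graph $Q$ with vertex set $[n]$, and functions $f_1,\dots,f_n$, such that:
\begin{itemize}
\item[(D1)] if $i\neq j$ and some edge joins $V_i$ to $V_j$, then $ij\in E(Q)$;
\item[(D2)] the neighbors of $i$ in $Q$ that are smaller than $i$ form a clique of size at most $w$;
\item[(D3)] $f_i$ is a layering of $G[V_i\cup\dots\cup V_n]$ with at most $p$ vertices of $V_i$ in each layer.
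\end{itemize}

\begin{lemma}\label{decomp}
Every graph with no $K_h$-minor has an $(h,h)$-decomposition.
\end{lemma}

\begin{proof}
We choose connected parts one at a time, maintaining that for each component $C$ of the rest of the graph, the chosen parts adjacent to $C$ are pairwise adjacent. There are then fewer than $h$ such parts. To choose $V_i$, take such a component $C$ and a vertex $x$ of $C$. For each part adjacent to $C$, take a shortest path in $C$ from $x$ to a vertex with a neighbor in that part. Let $V_i$ consist of $x$ and the vertices of these paths. Then $V_i$ is adjacent to exactly those earlier parts that are adjacent to $C$, so the invariant persists. Let $f_i$ be the distance from $x$ within $C$, and $0$ on the other components. Let $Q$ record which parts are adjacent.
\end{proof}

\begin{lemma}\label{safe}
For all $w\geq0$ and $p,\Delta,k\in\NN$ there is $\eta\in\NN$ with the following property. If $G$ has maximum degree at most $\Delta$ and has a $(w,p)$-decomposition, then an $\eta$-safe list-assignment of $G$ can be obtained by deleting at most two colors from $[k]$ at each vertex. If $w=0$, then one deletion at each vertex suffices.
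\end{lemma}

\begin{proof}
We use induction on $w$. If $w=0$, then delete the color $f_i(v)$ modulo $k$ at each $v\in V_i$. Each $c$-component lies in one part and in fewer than $k$ layers, so $\eta=kp$ works.

Now let $w\geq1$. Root each component of $Q$ at its least vertex. The \emph{level} of $i$, and of each vertex in $V_i$, is the distance in $Q$ from $i$ to its root. For $a\geq1$, a \emph{lobe at level $a$} is a component $Y$ of the subgraph of $Q$ induced by the vertices of level at least $a$. Put $V_Y:=\bigcup_{i\in Y}V_i$.

\begin{claim}\label{lobe}
Each vertex of $Q$ has at most $w-1$ smaller neighbors on its own level. For each lobe $Y$, the set $N_Q(Y)$ is a clique of at most $w$ vertices, all smaller than every vertex of $Y$.
\end{claim}

\begin{proof}
By (D2), no internal vertex of an induced path in $Q$ exceeds both of its neighbors on the path. So every induced path starting at a root is increasing. In particular, each non-root vertex has a smaller neighbor on the previous level, which gives the first statement.

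Let $y$ be the least vertex of $Y$, and let $x\in N_Q(Y)$. Follow a shortest path from the root to $x$, and then a shortest path from $x$ to $y$ through $Y$. The result is induced, and hence increasing. By the choice of $y$, it follows that $x$ is a smaller neighbor of $y$. Now apply (D2).
\end{proof}

Call a lobe $Y$ \emph{marked} if its level $a$ is a multiple of $k+1$. In that case, let $r_Y(v)$ be the distance in $G$ from $v$ to $V(G)\setminus V_Y$. The \emph{collar} of $Y$ is the set of vertices with $1\leq r_Y(v)\leq k$, and the \emph{rim} of $Y$ is the set with $r_Y(v)=k+1$. The collar lies on levels $a,\dots,a+k-1$ and the rim lies on levels $a,\dots,a+k$. So all collars and rims are pairwise disjoint, and no edge joins two collars. Vertices in no collar or rim are \emph{ordinary}.

Start with all lists equal to $[k]$. For each marked lobe $Y$, delete the color $r_Y(v)$ at each vertex $v$ of its collar. From now on,
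\begin{equation}\label{wall}
\text{every $c$-path that meets the rim of $Y$ is contained in $V_Y$.}
\end{equation}

For each $v$ in the collar or rim of $Y$, fix a shortest path from $v$ to $V(G)\setminus V_Y$. It ends in $V_j$ for some $j\in N_Q(Y)$, which we call the \emph{anchor} of $v$. Split the collar vertices of $G$ into $w$ classes, so that vertices in the same class and the same collar have the same anchor. Split the rim vertices in the same way. Split the ordinary vertices into $k+1$ classes by their level modulo $k+1$. We process these $2w+k+1$ classes in the following order: the collar classes, then the ordinary classes with residues $k,k-1,\dots,0$, then the rim classes.

Let $W$ be the union of the classes processed so far, and suppose that the current lists are $M$-safe on $G[W]$. Initially $M=0$. Let $X$ be the next class. A \emph{link} is a $c$-path, for some $c$, with distinct ends in $X$ and all internal vertices in $W$. Every link has length at most $M+1$. Let $G_X$ be the graph on $X$ in which the ends of each link are adjacent. It has maximum degree at most $(\Delta+1)^{M+1}$.

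\begin{claim}\label{collarclass}
If $X$ is a collar class or a rim class, then $G_X$ has a $(0,p')$-decomposition, where $p':=p(M+2k+3)(\Delta+1)^{k+1}$.
\end{claim}

\begin{proof}
If $X$ is a collar class, then each link consists of collar vertices, so it lies in a single collar. If $X$ is a rim class, then by \eqref{wall} a link between the rims of $Y$ and $Y'$ lies in $V_Y\cap V_{Y'}$, and comparing levels gives $Y=Y'$. In both cases, each component $C$ of $G_X$ lies in the collar or rim of a single lobe $Y$, its links lie in $V_Y$, and its vertices have a common anchor $j$.

By Claim~\ref{lobe}, $f_j$ is a layering of $G[V_j\cup V_Y]$. Hence $\lfloor f_j/(M+1)\rfloor$ is a layering of $C$. Each of its layers has at most $p'$ vertices, since every vertex of $C$ is within distance $k+1$ of $V_j$ in $G[V_j\cup V_Y]$. Take the components of $G_X$ as the parts, extending each layering by $0$.
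\end{proof}

\begin{claim}\label{ordinaryclass}
If $X$ is an ordinary class, then $G_X$ has a $(w-1,p(M+1))$-decomposition.
\end{claim}

\begin{proof}
Consider a link with ends $u$ and $v$. Let $b$ be the level of $u$, and let $a$ be the largest multiple of $k+1$ with $a\leq b$. The link has ordinary ends and contains no rim vertex. So if a marked lobe $Y$ has an end of the link in $V_Y$, then $r_Y>k+1$ along the whole link. Thus $u$ and $v$ lie in the same marked lobes, and since $u,v\in X$, the level of $v$ is also $b$. Moreover, all vertices of the link have level at least $a$, and those of level at most $a+k$ are ordinary. By the processing order, all internal vertices have level greater than $b$.

So either the link is an edge, or its interior lies in $V_Y$ for a single lobe $Y$ at level $b+1$. By (D1) and Claim~\ref{lobe}, the parts containing $u$ and $v$ are equal or adjacent in $Q$, and the interior of the link lies in parts later than both. Now take the parts $V_i\cap X$, the edges of $Q$ whose ends have equal levels, and the functions $\lfloor f_i/(M+1)\rfloor$. We have just verified (D1) and (D3), and (D2) follows from Claim~\ref{lobe}.
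\end{proof}

Apply induction to $G_X$ to obtain an $M'$-safe list-assignment of $G_X$, and make the same deletions from the current lists. An ordinary vertex loses at most two colors in this step, and a collar or rim vertex loses at most one. So no list loses more than two colors in total.

Let $C$ be a $c$-component of $G[W\cup X]$ that meets $X$. Its vertices in $X$ are connected by links, so there are at most $M'$ of them. Hence $C$ has at most $M'(1+\Delta M)$ vertices. This is the next value of $M$. Since there are $2w+k+1$ steps, the final value is bounded in terms of $w,p,\Delta,k$.
\end{proof}

For bounded treewidth, one deletion suffices and the lists may be arbitrary. Colors are blocked one after another, as in \cite{LW2}.

\begin{lemma}\label{safetw}
For all $w,\Delta,k\in\NN$ there is $\eta\in\NN$ with the following property. If $G$ has treewidth at most $w$ and maximum degree at most $\Delta$, then any assignment of lists of size $k$ can be made $\eta$-safe by deleting at most one color from each list.
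\end{lemma}

\begin{proof}
Take the partition from Lemma~\ref{do}, root the tree, and put $m:=pk$. For each node $x$ whose depth is a multiple of $m$, enumerate as $c_0,c_1,\dots$ the at most $m$ colors in the lists of its part. Delete $c_i$ throughout the parts of the descendants exactly $i$ steps below $x$.

The nodes whose parts meet a given $c$-component form a subtree. This subtree has no downward path on $2m$ nodes, since such a path contains a node $x$ as above followed by $m-1$ further nodes. Each of its nodes has at most $p\Delta$ children in the subtree. So $\eta=p(p\Delta+1)^{2m}$ works.
\end{proof}

\subsection{Extending a Coloring}

Fix $h,t,y\in\NN$ and an integer $q\geq0$. We consider sets $B\subseteq V(G)$ such that:
\begin{itemize}
\item[(B1)] $B$ has order at most $y$, and $G[B]$ has no $K_h$-minor;
\item[(B2)] no $q+1$ vertices of $G$ have $t$ common neighbors in $B$;
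\item[(B3)] each vertex of $B$ has at most $q$ neighbors outside $B$, except for at most $t$ \emph{exceptional} vertices, which have $q+1$.
\end{itemize}

\begin{lemma}\label{light}
There is $\Delta=\Delta(h,t,y)$ such that if $B$ satisfies {\rm(B1)} and {\rm(B2)} and $G[B]$ has an edge, then either some vertex of $B$ has degree at most $q$ in $G$, or some edge of $G[B]$ has both ends of degree at most $\Delta$ in $G$.
\end{lemma}

\begin{proof}
The graph $G[N[B]]$ has no $K_{h+y}$-minor. Take the corresponding $\delta$ from Lemma~\ref{mader}, and put $\Delta:=2\delta(\delta+2^\delta t+1)(y+1)$. Suppose that neither outcome holds. Let $Z$ be the set of vertices in $B$ of degree greater than $\Delta$, and put $A:=B\setminus Z$ and $Z^+:=Z\cup N(B)$. Then $Z\neq\emptyset$, so $|Z^+|\leq(y+1)|Z|$. Also $A$ is stable, so each of its vertices has more than $q$ neighbors, all in $Z^+$.

Build a graph $J$ on $Z^+$, starting with no edges. For each $a\in A$ in turn, if $a$ has two neighbors that are not yet adjacent in $J$, then join one such pair and call $a$ \emph{used}. Since $J$ is a minor of $G[N[B]]$, at most $\delta|Z^+|$ vertices are used. Each unused vertex of $A$ is a common neighbor of a $(q+1)$-clique of $J$, so by (B2) there are at most $2^\delta t|Z^+|$ of them. Therefore
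\[
\Delta|Z|<2|E(G[N[B]])|\leq2\delta(|A|+|Z^+|)\leq\Delta|Z|,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{extend}
There is $\eta=\eta(h,t,y,q)$ such that the following hold whenever $B$ satisfies {\rm(B1)--(B3)}.
\begin{enumerate}
\item Every $(q+3)$-coloring of $G-B$ with clustering $\eta$ extends to a $(q+3)$-coloring of $G$ with clustering $\eta$.
\item If $G[B]$ has treewidth at most $h$ and $L$ assigns lists of size $q+2$, then every $L$-coloring of $G-B$ with clustering $\eta$ extends to an $L$-coloring of $G$ with clustering $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the edgeless graph on $B$. Apply Lemma~\ref{light} repeatedly to what remains of $G$ and $B$. Each time, either delete a vertex of $B$ of degree at most $q$, or move an edge within $B$ whose ends have degree at most $\Delta$ to $F$. These operations preserve (B1) and (B2). Stop when the surviving vertices of $B$ form a stable set. The graph $F$ has maximum degree at most $\Delta$, since a vertex has degree at most $\Delta$ when its first edge is moved.

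Order $B$ by listing first the surviving vertices, and then the deleted ones in reverse order of deletion. The \emph{guards} of $v\in B$ are its neighbors in $G-E(F)$ that lie outside $B$ or precede $v$. A deleted vertex has at most $q$ guards, and the guards of a surviving vertex lie outside $B$. So by (B3), exceptional vertices have at most $q+1$ guards, and all others have at most $q$.

Apply Lemmas~\ref{decomp} and~\ref{safe} to $F$ in case~1, and Lemma~\ref{safetw} in case~2. This gives an $M$-safe list-assignment $L'$ of $F$, with $M$ bounded, in which each vertex retains at least $q+1$ of its permitted colors. Color $B$ in order, giving each vertex a color that appears on none of its guards. Use any permitted color at an exceptional vertex, and a color from $L'(v)$ at every other vertex $v$.

Every monochromatic edge with an end in $B$ now belongs to $F$. So a monochromatic component that meets $B$ is a connected subgraph of $F$. Removing its exceptional vertices leaves at most $t\Delta$ pieces, each with at most $M$ vertices. Thus $\eta=t+t\Delta M$ works.
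\end{proof}

\section{Excluding Subdivisions}\label{subdiv}

The next lemma turns a large complete minor into many connected sets whose neighborhoods can be joined up at will.

\begin{lemma}\label{sunflower}
For all integers $m,n\geq2$ and $y\geq1$ there is $h\in\NN$ with the following property. Suppose that $G$ has no $K_m$-subdivision, that $B\subseteq V(G)$ has order at most $y$, and that $G[B]$ has a $K_h$-minor. Then there are pairwise disjoint sets $P,C_1,\dots,C_n,T_1,\dots,T_n$ such that:
\begin{itemize}
\item[\rm(a)] $|P|<m$, and each $C_j$ is a connected subset of $B$ with $N(C_j)=P\cup T_j$;
\item[\rm(b)] $T_1\cup\dots\cup T_n$ is linked in $G-(P\cup C_1\cup\dots\cup C_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Define
\[
K:=m(m-1),\quad n':=2^mn+y,\quad R:=n'K,\quad \ell:=2R+3,\quad h:=m+3R+2(2K)^{n'\ell}.
\]
Fix a $K_h$-minor in $G[B]$. Call a set $A$ \emph{small} if $N[A]$ misses some branch set. A small set contains no branch set, so every branch set that meets $N[A]$ meets $N(A)$. Hence $N[A]$ meets at most $|N(A)|$ branch sets. It follows that a union of small sets is small whenever the sum of their orders is less than the number of branch sets. The value of $h$ ensures this for every union below. Subsets of small sets are also small.

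Let $P_0$ be the set of vertices that lie in no small set of order less than $K$.

\begin{claim}
$|P_0|<m$.
\end{claim}

\begin{proof}
Suppose that $X\subseteq P_0$ has size $m$. Form $G'$ by replacing each $v\in X$ with $m-1$ copies, one of which is $v$ itself. Every other vertex is its own only copy, and copies of adjacent vertices are adjacent. Let $T$ be the set of all $K$ copies of vertices in $X$. If $T$ were linked in $G'$, then pairing up its vertices along the edges of $K_m$ would give a $K_m$-subdivision in $G$. So Lemma~\ref{rs} gives a set $S'$ with $|S'|<K$ and a branch set $D$.

Let $S\subseteq S'$ be the set of vertices of $G$ all of whose copies are in $S'$. Some $v\in X$ is not in $S$. A path from $v$ to $D$ in $G-S$ would lift to a path from $T$ to $D$ in $G'-S'$. So the component of $G-S$ containing $v$ is small and has order less than $K$, contrary to $v\in P_0$.
\end{proof}

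Until the last paragraph of the proof, neighborhoods, orders and smallness refer to $G_1:=G-P_0$ and the branch sets disjoint from $P_0$. Every vertex $v$ of $G_1$ still lies in a small set $A_v$ of order less than $K$. Indeed, the set witnessing $v\notin P_0$ avoids $P_0$, and its closed neighborhood meets fewer than $K$ branch sets.

We construct small sets $\emptyset=U_0\subset U_1\subset\dots\subset U_{n'\ell}$, choosing for each $i$ a vertex $x_i$ in a branch set that misses $U_i$. Let $U_{i+1}$ be a small set containing $N[U_i]\cup\{x_i\}$ that has minimum order and, subject to this, is maximal. One candidate is the union of $U_i$ with the sets $A_v$ for $v\in N(U_i)\cup\{x_i\}$, which has order at most $K(|N(U_i)|+1)$. So the construction can proceed, and $|N(U_i)|\leq(2K)^i$. For $i\geq1$, every small proper superset of $U_i$ has larger order than $U_i$.

\begin{claim}\label{cross}
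Let $A$ be a small connected set of order at most $R$. If $A$ meets $U_i$, where $i+R\leq n'\ell$, then $A\subseteq U_{i+R}$.
\end{claim}

\begin{proof}
Suppose not. For $i\leq j\leq i+R$ put $E_j:=A\cap U_j$, and put $E_{i+R+1}:=A$. Then $E_{j+1}\cap U_j=E_j$. Also $E_{j+1}\not\subseteq U_j$, because $A$ is connected and each $U_j$ has its neighborhood inside the next. So the small set $E_{j+1}\cup U_j$ has larger order than $U_j$. By \eqref{submod}, $|N(E_j)|<|N(E_{j+1})|$. These $R+1$ inequalities give $|N(A)|>R$, a contradiction.
\end{proof}

\begin{claim}\label{apart}
Let $1\leq a<b\leq n'$. If $A\ni x_{a\ell}$ and $A'\ni x_{b\ell}$ are small connected sets of order at most $R$, then $N[A]\cap N[A']=\emptyset$.
\end{claim}

\begin{proof}
By Claim~\ref{cross}, $A\subseteq U_{a\ell+R+1}$. If $N[A]$ met $N[A']$, then $A'$ would meet $U_{a\ell+R+3}$. Claim~\ref{cross} would then give $A'\subseteq U_{a\ell+2R+3}\subseteq U_{b\ell}$, whereas $x_{b\ell}\notin U_{b\ell}$.
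\end{proof}

For $j\in[n']$, let $C_j$ be a small set of minimum order containing $x_{j\ell}$. By passing to a component, we may assume that $C_j$ is connected. Put $T_j:=N(C_j)$, so $|T_j|<K$. By Claim~\ref{apart}, the sets $C_j\cup T_j$ are pairwise disjoint.

\begin{claim}
The set $T:=\bigcup_jT_j$ is linked in $G_2:=G_1-\bigcup_jC_j$.
\end{claim}

\begin{proof}
Suppose not. Since $|T|<R$, fewer than $R$ branch sets meet $\bigcup_jC_j$, and at least $2|T|$ lie in $G_2$. Apply Lemma~\ref{rs} in $G_2$ to obtain $S$ and $D$. Let $C_j'$ be the vertex set of the component of $G_1-S$ containing $C_j$. Every path in $G_1$ from $C_j$ to $D$ ends with a path in $G_2$ from $T$ to $D$, so $C_j'$ misses $D$. Since $N(C_j')\subseteq S$, the set $C_j'$ is small and has order at most $R$. The sets $N(C_j')$ are pairwise disjoint by Claim~\ref{apart}, and $|N(C_j')|\geq|T_j|$ by the choice of $C_j$. Hence $|S|\geq|T|$, a contradiction.
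\end{proof}

At most $y$ of the sets $C_j$ meet $N_G(B)$. The others are connected and meet $B$, so they lie in $B$. Among these at least $2^mn$ sets, some $n$ have the same set $P$ of neighbors in $P_0$. They satisfy (a) and (b).
\end{proof}

We can now carry out Step~1.

\begin{lemma}\label{hajos}
For each $s\geq2$ there is $h\in\NN$ such that if $G$ has no $K_{s+1}$-subdivision and $B$ is a minimal nonempty set of order at most $s-1$, then $G[B]$ has no $K_h$-minor.
\end{lemma}

\begin{proof}
Take $h$ from Lemma~\ref{sunflower} with $m=s+1$, $n=m+\binom m2$ and $y=s-1$, and suppose that $G[B]$ has a $K_h$-minor. Number the resulting sets so that $|T_1|\leq\dots\leq|T_n|$. Put $r:=s+1-|P|$ and choose $x_i\in C_i$ for $i\in[r]$. We construct a $K_{s+1}$-subdivision with branch vertices $P\cup\{x_1,\dots,x_r\}$.

By the minimality of $B$, every nonempty subset of $C_i$ has order at least $s$. So Lemma~\ref{menger} gives an $s$-fan from $x_i$ through $C_i$. Assign its paths bijectively to the other $s$ branch vertices, so that a path ending at $z\in P$ is assigned to $z$. Also give each pair of branch vertices its own spare set $C_j$ with $j>r$. Treat the pairs as follows.
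\begin{itemize}
\item For two vertices of $P$, take a path between them through their spare set.
\item For $x_i$ and $z\in P$, take the fan path assigned to $z$. If it does not end at $z$, then it ends in $T_i$, so the spare set $C_j$ has $T_j\neq\emptyset$. In that case, also take a path from $z$ through $C_j$ to $T_j$.
\item For $x_i$ and $x_{i'}$, take the two assigned fan paths, which end in $T_i$ and $T_{i'}$.
\end{itemize}
Each pair not yet joined has two loose ends in $\bigcup_jT_j$, and all these ends are distinct. Joining them by (b) completes the subdivision, a contradiction.
\end{proof}

The same lemma handles a general graph $H$.

\begin{proof}[Proof of Theorem~\ref{general}]
Put $m:=|V(H)|$, $y:=m+d$ and $q:=s+d-2$. Take $h$ from Lemma~\ref{sunflower} with $n=m+2^mt$. Let $G$ be a nonempty graph with no $K_{s,t}$ subgraph and no $H$-subdivision, and hence with no $K_m$-subdivision. Call a nonempty set an \emph{island} if it has order at most $y$ and each of its vertices has at most $q$ neighbors outside it. Since $V(G)$ is an island, there is a minimal island $B$.

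Suppose that $G[B]$ has a $K_h$-minor, and apply Lemma~\ref{sunflower}. Fewer than $2^mt$ vertices have at least $s$ neighbors in $P$, so we may assume that $C_1,\dots,C_m$ contain no such vertex. For $j\in[m]$, every nonempty subset of $C_j$ has order at least $d$ in $G-P$, since otherwise it is a smaller island. By Lemma~\ref{menger}, $G-P$ has a $d$-fan from some vertex through $C_j$. Joining the ends of these $m$ fans by (b), according to the edges of $H$, gives an $H$-subdivision, a contradiction.

So (B1) holds. Condition (B2) holds because $q+1\geq s$, and (B3) holds because $B$ is an island. Color $G-B$ by induction on $|V(G)|$, and extend the coloring by Lemma~\ref{extend}. This uses $q+3=s+d+1$ colors.
\end{proof}

\section{Excluding Almost $(\leq1)$-Subdivisions}\label{almost}

It remains to verify (B2) and (B3) for a minimal set of order at most $s-1$. The observation about the components of $G-X$ in the next proof is from \cite{LW}.

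\begin{lemma}\label{common}
Let $s\geq2$, let $G$ have no almost $(\leq1)$-subdivision of $K_{s+1}$, and let $B$ be a minimal nonempty set of order at most $s-1$. Then {\rm(B2)} and {\rm(B3)} hold with $q=s-2$ and $t=\binom{s-1}2+s+1$.
\end{lemma}

\begin{proof}
Suppose that a set $X$ of $s-1$ vertices has a set $W\subseteq B$ of $t$ common neighbors. If $G-X$ has a path between two vertices of $W$, then take a shortest such path. Its ends and $X$ are the branch vertices of an almost $(\leq1)$-subdivision of $K_{s+1}$, in which the pairs in $X$ are joined through other vertices of $W$. So the vertices of $W$ lie in $t\geq s+1$ distinct components of $G-X$. At least two of these components avoid $N(B)$, and therefore lie in $B$. Each has order at most $s-1$, contrary to the minimality of $B$.

This proves (B2). If a vertex of $B$ has more than $s-2$ neighbors outside $B$, then $|N(B)|=s-1$ and the vertex is a common neighbor of $N(B)$. So (B3) follows from (B2).
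\end{proof}

\begin{proof}[Proof of Theorems~\ref{tw}, \ref{minor} and~\ref{main}]
If $s=1$, then the graph $G$ is edgeless. Let $s\geq2$, and use induction on $|V(G)|$. Since $V(G)$ has order $0$, there is a minimal nonempty set $B$ of order at most $y:=s-1$. In all three theorems, Lemma~\ref{common} gives (B2) and (B3) with $q=s-2$. Condition (B1) holds with $h=w+2$ in Theorem~\ref{tw}, with $h=|V(H)|$ in Theorem~\ref{minor}, and with $h$ from Lemma~\ref{hajos} in Theorem~\ref{main}.

Take $\eta$ from Lemma~\ref{extend}, color $G-B$ by induction, and extend the coloring to $B$. This needs lists of size $q+2=s$ in Theorem~\ref{tw}, and $q+3=s+1$ colors in the other two theorems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $G$ have no $H$-subdivision. If $d\geq3$, then $s+d+1\leq s+3d-5$. Both statements then follow from Theorem~\ref{general}, since $K_{s,\binom s2+1}$ contains an almost $(\leq1)$-subdivision of $K_{s+1}$.

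If $d=2$, then $G$ has no $H$-minor, because a minor of maximum degree at most $3$ is always present as a subdivision. The first statement is then Theorem~\ref{minor}. The second is Lemma~\ref{extend} with $B=V(G)$ and $q=s-1$.

If $d=1$, then a maximal matching of $G$ has fewer than $|V(H)|$ edges. Give its vertices one color, and give the remaining stable set another.
\end{proof}

\end{document}
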